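\documentclass[prd,aps]{revtex4-1}
\usepackage{amsmath}
\newcommand{\Br}{{\rm Br}}
\newcommand{\GeV}{{\rm GeV}}

\begin{document}

\title{A sum rule for $B_s \to \mu\tau$ and $h \to \mu\tau$ decays
in the general two Higgs doublet model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Motivated by the searches for lepton flavour violation (LFV) at the LHC,
we determine analytically the range of $\Br(B_s\to\mu\tau)$ that
$B_s$--$\bar B_s$ mixing allows at tree level in the general two Higgs
doublet model. The Yukawa couplings, scalar masses and CP phases are
arbitrary. The result is a sum rule, from which we obtain the lower limit
$\Br(B_s\to\mu\tau)\ge 2.2\times10^{-4}\,\Br(h\to\mu\tau)\,
[\Br(h\to bs)-5\times10^{-4}]$ for a mixing contribution below 10\%.
Interference with the extra scalars cannot evade this limit.
The sum rule also confines $\Br(B^+\to K^+\mu\tau)/\Br(B_s\to\mu\tau)$
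between 0.09 and 0.24, up to a term that we give explicitly.
We find the condition on the quark couplings under which mixing bounds the
rate from above, and give closed-form upper limits for symmetric couplings.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A decay of the 125 GeV Higgs boson into $\mu\tau$ would establish new
physics (NP) beyond the standard model (SM). The early excess in this channel
has disappeared, and $\Br(h\to\mu\tau)$ is now below 0.15\% at CMS \cite{cms}
and 0.18\% at ATLAS \cite{atlas} at 95\% C.L.
The muon anomalous magnetic moment, which is sensitive to the same couplings,
now agrees with the SM \cite{wp},
\begin{equation}
\Delta a_\mu=(38\pm63)\times10^{-11}.
\label{eq:amuexp}
\end{equation}

In the general two Higgs doublet model (2HDM), the scalars responsible for
$h\to\mu\tau$ also mediate $B_s\to\mu\tau$ if they couple to $bs$.
Lee and Lee \cite{LL} scanned the CP-conserving model with real symmetric
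couplings, and reported branching ratios from $3.5\times10^{-8}$ to about
$10^{-5}$. LHCb has since set the limit \cite{lhcb}
\begin{equation}
\Br(B_s\to\mu\tau)<3.4\times10^{-5}\qquad(90\%~{\rm C.L.}),
\label{eq:lhcb}
\end{equation}
where, as everywhere below, both charge assignments are summed.
Upper limits for nearly degenerate heavy scalars were given in
Ref.~\cite{CKG}. Particular Yukawa textures yield up to a few times $10^{-7}$
\cite{AGKSZ} or $10^{-6}$ \cite{AM}, while the benchmark of Ref.~\cite{HK} and
$h$ exchange alone \cite{BJPS} give unobservably small rates.
The model has also been fitted globally \cite{fit}.

These studies rely on a chosen spectrum, a texture or a numerical scan.
A general statement has to deal with cancellations.
Crivellin, Heeck and M\"uller \cite{CHM} showed that the scalars can cancel
in $B_s$--$\bar B_s$ mixing, so that $\Br(h\to bs)$ may exceed 10\%.
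Even a single scalar can cancel against itself \cite{NS}.
Mixing has been related to leptonic decays for a single scalar
\cite{golowich} and for a $Z'$ boson \cite{Zprime}, and $h\to bs$ has been
correlated with $h\to\mu\tau$ in a special class of 2HDMs \cite{botella}.

Here we treat all tree-level cancellations at once. The neutral scalar sector
enters the problem through only two positive numbers, and the mixing
constraint becomes linear in suitable variables. Solving it gives the sum rule
(\ref{eq:sumrule}), the lower limit (\ref{eq:floor}), the correlation
(\ref{eq:window}) and the upper limits
(\ref{eq:ceilgen})--(\ref{eq:ceilreal}). To our knowledge these relations are
new. They replace both ends of the range reported in Ref.~\cite{LL}.

Section~\ref{sec:model} sets up the model and the Higgs decay rates, and
Sec.~\ref{sec:lep} collects the leptonic constraints. The sum rule and its
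consequences are derived in Sec.~\ref{sec:Bs}. We conclude in
Sec.~\ref{sec:concl}.

\section{LFV in the general 2HDM}
\label{sec:model}

We work in the Higgs basis \cite{DH}, with diagonal fermion masses.
Only the doublet without a vacuum expectation value changes flavour.
Its neutral component $\phi^0=(\phi_s+i\phi_p)/\sqrt2$ has the couplings
\begin{equation}
-{\cal L}=\phi^0\left(h_{sb}\,\bar s_Lb_R+h_{bs}\,\bar b_Ls_R
+h_{\mu\tau}\,\bar\mu_L\tau_R+h_{\tau\mu}\,\bar\tau_L\mu_R\right)+{\rm H.c.}
\label{eq:L}
\end{equation}
All four coefficients are complex and independent. We define
\begin{equation}
N_q=|h_{sb}|^2+|h_{bs}|^2,\qquad N_\ell=|h_{\mu\tau}|^2+|h_{\tau\mu}|^2 .
\end{equation}
The quark couplings run in QCD like quark masses, and are quoted at the
scale $m_b$.

Let $S_k$ be the real neutral mass eigenstates, with masses $m_k\gg m_b$.
One of them is $h$. We write
\begin{equation}
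\begin{pmatrix}\phi_s\\ \phi_p\end{pmatrix}=\sum_k n_kS_k,\qquad
\sum_k n_kn_k^T=1,\qquad \sin^2\theta\equiv|n_h|^2,
\end{equation}
with real two-component vectors $n_k$. CP conservation is not assumed.
At low energy the exchange of $\phi_s$ and $\phi_p$ is described by the
positive matrix
\begin{equation}
G=\sum_k\frac{n_kn_k^T}{m_k^2}.
\end{equation}
Rephasing the doublet rotates $(\phi_s,\phi_p)$. We use this freedom to set
$G={\rm diag}(\lambda_+,\lambda_-)$ with $\lambda_+\ge\lambda_->0$, and write
$D=\lambda_+-\lambda_-$. Every term in $G$ is positive semidefinite, so
\begin{equation}
\frac{\sin^2\theta}{m_h^2}\le\lambda_+\le
\frac{\sin^2\theta}{m_h^2}+\frac1{m_0^2},\qquad
\lambda_-\ge\frac1{m_{\max}^2}.
\label{eq:lam}
\end{equation}
Here $m_0$ is the smallest neutral mass other than $m_h$, and $m_{\max}$ is
the largest neutral mass. If CP is conserved, the two eigenvalues are
\begin{equation}
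\lambda_S=\frac{\sin^2\theta}{m_h^2}+\frac{\cos^2\theta}{m_H^2},\qquad
\lambda_A=\frac1{m_A^2}.
\end{equation}

The flavour-violating widths of $h$ are
\begin{equation}
\Gamma(h\to\mu\tau)=\frac{m_h}{16\pi}N_\ell\sin^2\theta,\qquad
\frac{\Gamma(h\to bs)}{\Gamma_{\rm SM}(h\to b\bar b)}
=\frac{v^2N_q\sin^2\theta}{2m_b^2}.
\end{equation}
The QCD corrections to the scalar vertex cancel in the ratio.
Let $B_{\mu\tau}$ and $B_{bs}$ be these widths divided by the total SM width,
$\Gamma_{\rm SM}=4.1$ MeV. They equal the branching ratios when the total
width is SM-like. With $\Br_{\rm SM}(h\to b\bar b)=0.58$, $v=246$ GeV and
$m_b=4.18$ GeV we have
\begin{equation}
\frac{N_\ell\sin^2\theta}{m_h^2}=1.06\times10^{-7}B_{\mu\tau}~\GeV^{-2},\qquad
\frac{N_q\sin^2\theta}{m_h^2}=6.36\times10^{-8}B_{bs}~\GeV^{-2}.
\label{eq:higgs}
\end{equation}

\section{LFV constraints}
\label{sec:lep}

The constraints of this section enter only the upper limits of
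Sec.~\ref{sec:upper}. In deriving them we take the other leptonic couplings
of the second doublet to be negligible.

\subsection{Constraint from $\Delta a_\mu$}

Consider the case of Ref.~\cite{LL}: CP is conserved,
$h_{\mu\tau}=h_{\tau\mu}$ is real, and $m_H,m_A\ge m_h$.
The chirally enhanced one-loop contribution \cite{OST} can be arranged as
\begin{equation}
\Delta a_\mu=\frac{m_\mu m_\tau h_{\mu\tau}^2}{16\pi^2}
\left[\sin^2\theta\left(\frac{L_h}{m_h^2}-\frac{L_H}{m_H^2}\right)
+\frac{zL_H-L_A}{m_A^2}\right],\qquad z=\frac{m_A^2}{m_H^2},
\end{equation}
where $L_k=\ln(m_k^2/m_\tau^2)-3/2\ge7.0$.
By Eq.~(\ref{eq:higgs}) and the CMS limit, the first term contributes less
than $7\times10^{-13}$ and can be dropped.
For the second term we use $L_A=L_H+\ln z$, $\ln z\le z-1$ and
$z\ln z\ge z-1$ to get
\begin{align}
zL_H-L_A&=(z-1)L_H-\ln z\ge6(z-1) &&(z>1),\nonumber\\
L_A-zL_H&=(1-z)L_A+z\ln z\ge6(1-z) &&(z<1).
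\end{align}
The $2\sigma$ range of Eq.~(\ref{eq:amuexp}) is
$-88<10^{11}\Delta a_\mu<164$. It follows that
\begin{equation}
\frac{h_{\mu\tau}^2}{m_A^2}\le\frac{10^{-7}~\GeV^{-2}}{|z-1|}\times
\begin{cases}2.3&(z>1),\\ 1.24&(z<1).\end{cases}
\label{eq:amu}
\end{equation}

\subsection{Constraint from $\tau$ decays}

Equation (\ref{eq:amu}) loses its force as $m_A\to m_H$.
That region is constrained by the charged scalar, of mass $m_\pm$, which
mediates $\tau^-\to\mu^-\nu_\mu\bar\nu_\tau$ at tree level \cite{OST}.
This amplitude does not interfere with $W$ exchange, so the universality ratio
measured in leptonic $\tau$ decays becomes
\begin{equation}
\left(\frac{g_\mu}{g_e}\right)^2=1+
\frac{|h_{\mu\tau}h_{\tau\mu}|^2}{32G_F^2m_\pm^4}.
\end{equation}
The average $g_\mu/g_e=1.0002\pm0.0011$ \cite{hflav} gives at $2\sigma$, for
any phases,
\begin{equation}
|h_{\mu\tau}h_{\tau\mu}|/m_\pm^2\le4.6\times10^{-6}~\GeV^{-2}.
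\label{eq:tau}
\end{equation}
We do not impose $\tau\to\mu\gamma$ or $\tau\to3\mu$, which depend on the
diagonal couplings. They can only remove parameter points, and so cannot
invalidate the inequalities below.

\section{LFV $B_s\to\mu\tau$ decays}
\label{sec:Bs}

\subsection{Decay rates and $B_s$--$\bar B_s$ mixing}

Introduce the combinations
\begin{equation}
x=\frac{h_{sb}+h_{bs}^*}{\sqrt2},\qquad y=\frac{h_{sb}-h_{bs}^*}{\sqrt2},
\qquad |x|^2+|y|^2=N_q .
\end{equation}
The $b\to s$ part of Eq.~(\ref{eq:L}) is then
\begin{equation}
-{\cal L}=\tfrac12(x\phi_s+iy\phi_p)\,\bar sb
+\tfrac12(y\phi_s+ix\phi_p)\,\bar s\gamma_5b .
\label{eq:Lq}
\end{equation}
Integrating out the scalars, the pseudoscalar density appears in
\begin{equation}
{\cal L}_{\rm eff}=\tfrac12\,\bar s\gamma_5b\left[
g_-\left(h_{\mu\tau}\bar\mu P_R\tau+h_{\tau\mu}\bar\tau P_R\mu\right)
+g_+\left(h_{\tau\mu}^*\bar\mu P_L\tau+h_{\mu\tau}^*\bar\tau P_L\mu\right)
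\right],\qquad g_\pm=\frac{\lambda_+y\pm\lambda_-x}{\sqrt2}.
\end{equation}
The terms with $\bar sb$ follow from $x\leftrightarrow y$.
By parity, only $\bar s\gamma_5b$ contributes to $B_s\to\mu\tau$ and only
$\bar sb$ to $B\to K\mu\tau$.

For $m_\mu=0$ the four lepton bilinears create states that differ in charge or
in muon helicity, so they do not interfere. Their squared coefficients add up
to $N_\ell(|g_+|^2+|g_-|^2)$. Therefore
\begin{align}
\Br(B_s\to\mu\tau)&=KN_\ell W_s, &
W_s&=\lambda_+^2|y|^2+\lambda_-^2|x|^2,\nonumber\\
\Br(B^+\to K^+\mu\tau)&=kKN_\ell W_K, &
W_K&=\lambda_+^2|x|^2+\lambda_-^2|y|^2 .
\label{eq:rates}
\end{align}
The lepton couplings enter only through $N_\ell$, as they do in $h\to\mu\tau$.
The matrix element of $\bar s\gamma_5b$ has modulus
$f_{B_s}M_{B_s}^2/(m_b+m_s)$, and the lepton spin sum is
$M_{B_s}^2-m_\tau^2$. This gives
\begin{equation}
K=\frac{\tau_{B_s}f_{B_s}^2M_{B_s}^5}{64\pi(m_b+m_s)^2}
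\left(1-\frac{m_\tau^2}{M_{B_s}^2}\right)^2=1.18\times10^{11}~\GeV^4
\end{equation}
for $\tau_{B_s}=1.52$ ps, $f_{B_s}=230.3$ MeV, $M_{B_s}=5.367$ GeV and
$m_b+m_s=4.26$ GeV. The constant $k$ is the ratio of the two branching ratios
for a single chiral scalar operator. Lattice form factors give $k\simeq0.09$
\cite{BJPS}.

Two insertions of Eq.~(\ref{eq:Lq}) generate the $\Delta B=2$ Hamiltonian
\begin{equation}
{\cal H}_{\rm eff}=-h_{sb}h_{bs}^*\frac{\lambda_++\lambda_-}2\,O_4
-\frac D4\left(h_{bs}^{*2}O_2+h_{sb}^2O_2'\right),
\end{equation}
where $O_2=(\bar sP_Lb)^2$, $O_2'=(\bar sP_Rb)^2$ and
$O_4=(\bar sP_Lb)(\bar sP_Rb)$. In the CP-conserving limit this agrees with
Ref.~\cite{CHM}. Parity gives $\langle O_2'\rangle=\langle O_2\rangle$.
Define $r=-\langle O_2\rangle/\langle O_4\rangle$ at the scalar mass scale,
and use $h_{sb}h_{bs}^*=(x^2-y^2)/2$ and $h_{sb}^2+h_{bs}^{*2}=x^2+y^2$. Then
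\begin{equation}
M_{12}^{\rm NP}=-\frac{\langle O_4\rangle}{2M_{B_s}}\,C,\qquad
4C=\beta_-x^2-\beta_+y^2,\qquad
\beta_\pm=(1\pm r)\lambda_++(1\mp r)\lambda_- .
\label{eq:C}
\end{equation}

The lattice matrix elements at $m_b$ are \cite{hpqcd}
\begin{equation}
\left(\langle O_2\rangle,\langle O_3\rangle,\langle O_4\rangle\right)
=\left(-2.18(10),\,0.436(29),\,3.65(15)\right)f_{B_s}^2M_{B_s}^2/4,
\end{equation}
where $O_3$ is the colour-rearranged $O_2$.
At leading order $O_4$ has anomalous dimension $-16$, which exactly
compensates the running of the couplings. The anomalous dimension matrix of
$(O_2,O_3)$ has rows $(-28/3,4/3)$ and $(16/3,32/3)$ \cite{BMZ}.
Diagonalizing it, with five flavours, we find
\begin{equation}
r(\mu)=0.595\,\eta^{0.412}+0.002\,\eta^{1.76},\qquad
\eta=\alpha_s(\mu)/\alpha_s(m_b).
\end{equation}
Thus $r=0.45$ at $m_h$ ($\eta=0.50$) and $r=0.40$ at 1 TeV ($\eta=0.39$).
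We first use a common $r$ for all scalars, and remove this simplification in
Sec.~\ref{sec:corr}.

We measure the tree-level contribution by
$\xi=2|M_{12}^{\rm NP}|/\Delta M_s$. Then
\begin{equation}
|C|=4.5\times10^{-11}\,\xi~\GeV^{-2},\qquad 4K|C|=21.3\,\xi~\GeV^2 .
\label{eq:xi}
\end{equation}
The measured $\Delta M_s=17.765(6)~{\rm ps}^{-1}$ agrees with the SM value
$18.23(63)~{\rm ps}^{-1}$ \cite{ABLR}, and so does the mixing phase.
As in Ref.~\cite{CHM}, we take $\xi\le0.1$ for numerical examples.
We keep $\xi$ explicit, so that a cancellation against loop contributions can
be allowed for by raising it.

\subsection{The sum rule}

Let $4\tilde C=\beta_-|x|^2-\beta_+|y|^2$. Since $\beta_\pm>0$, the triangle
inequality applied to Eq.~(\ref{eq:C}) gives $|\tilde C|\le|C|$.
The quantities $N_q$ and $\tilde C$ are both linear in $|x|^2$ and $|y|^2$.
Solving for the latter,
\begin{equation}
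|x|^2=\frac{\beta_+N_q+4\tilde C}{2(\lambda_++\lambda_-)},\qquad
|y|^2=\frac{\beta_-N_q-4\tilde C}{2(\lambda_++\lambda_-)}.
\end{equation}
We insert these in Eq.~(\ref{eq:rates}) and use the identity
\begin{equation}
\beta_\pm\lambda_+^2+\beta_\mp\lambda_-^2=2(\lambda_++\lambda_-)\,\omega_\pm,
\qquad \omega_\pm\equiv\lambda_+\lambda_-+\frac{1\pm r}2D^2 .
\end{equation}
The result is the sum rule
\begin{equation}
\boxed{\;W_s=\omega_-N_q-2D\tilde C,\qquad W_K=\omega_+N_q+2D\tilde C,\qquad
|\tilde C|\le|C|.\;}
\label{eq:sumrule}
\end{equation}
For a given spectrum, $N_\ell$ and $N_q$ are fixed by $h\to\mu\tau$ and
$h\to bs$ if $\sin\theta\ne0$. The sum rule then predicts
$\Br(B_s\to\mu\tau)$ within $\pm\epsilon/2$, where
\begin{equation}
\epsilon\equiv4KN_\ell D|C|
=2.1\times10^{-6}\,\frac{\xi}{0.1}\,\frac{N_\ell D}{{\rm TeV}^{-2}} .
\label{eq:eps}
\end{equation}
All dependence on the phases and chiralities of the couplings lies within
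this interval.

No further information can be extracted from an upper bound on $|C|$.
Real $x$ and $y$ give $C=\tilde C$. Hence every $W_s$ that is allowed by
Eq.~(\ref{eq:sumrule}) and lies between $\lambda_-^2N_q$ and $\lambda_+^2N_q$
is attained.

\subsection{Lower limit from Higgs decays}

Writing $\omega_-=\frac{1-r}2(\lambda_+^2+\lambda_-^2)+r\lambda_+\lambda_-$
shows that $\omega_-\ge(1-r)\lambda_+^2/2$. As $D\le\lambda_+$, the sum rule
gives
\begin{equation}
W_s\ge\lambda_+\left[\frac{1-r}2N_q\lambda_+-2|C|\right].
\label{eq:pre}
\end{equation}
Once the bracket is positive, the right-hand side increases with $\lambda_+$.
By Eq.~(\ref{eq:lam}) we may therefore replace $\lambda_+$ by
$\sin^2\theta/m_h^2$. If the new bracket is negative, the resulting inequality
holds trivially. Thus
\begin{equation}
\Br(B_s\to\mu\tau)\ge K\,\frac{N_\ell\sin^2\theta}{m_h^2}
\left[\frac{1-r}2\,\frac{N_q\sin^2\theta}{m_h^2}-2|C|\right].
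\end{equation}
Only observables remain on the right. With Eqs.~(\ref{eq:higgs}) and
(\ref{eq:xi}) and $r=0.45$,
\begin{equation}
\boxed{\;\Br(B_s\to\mu\tau)\ge2.2\times10^{-4}\,B_{\mu\tau}
\left(B_{bs}-5.1\times10^{-3}\,\xi\right).\;}
\label{eq:floor}
\end{equation}

Equality is approached for real $x,y$ with $\tilde C=|C|$, when the extra
scalars become heavy at fixed $\theta$. The limit is therefore the smallest
rate allowed with $h$ exchange alone, and no choice of the extra scalars can go
below it. This is a consequence of the mixing constraint. Without that
constraint one could take $y=0$ and $\lambda_-\to0$, which removes
$B_s\to\mu\tau$ while leaving both Higgs decays intact.

For $B_{\mu\tau}=1.5\times10^{-3}$ and $\xi\le0.1$, the limit is
$3\times10^{-9}$ at $B_{bs}=1\%$ and $3\times10^{-8}$ at $B_{bs}=10\%$.
Its coefficients cannot be improved without information on the spectrum,
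although saturating it requires large quartic couplings. If the masses are
bounded, $W_s\ge\lambda_-^2N_q$ gives in addition
\begin{equation}
\Br(B_s\to\mu\tau)\ge8.0\times10^{-4}\,B_{\mu\tau}B_{bs}
\left(\frac{m_h}{m_{\max}\sin\theta}\right)^4 .
\end{equation}

\subsection{Correlation with $B\to K\mu\tau$}

For $D=0$ the two modes have the fixed ratio $k$, as expected from the
dimension-six relations among the scalar operators \cite{AGM,BJPS}.
For a split spectrum, Eq.~(\ref{eq:rates}) alone allows $W_K/W_s$ to lie
anywhere between $(\lambda_-/\lambda_+)^2$ and $(\lambda_+/\lambda_-)^2$.
Mixing removes most of this freedom. From Eq.~(\ref{eq:sumrule}),
\begin{align}
W_K-W_s&=rD^2N_q+4D\tilde C\ge-4D|C|,\nonumber\\
(1+r)W_s-(1-r)W_K&=2r\lambda_+\lambda_-N_q-4D\tilde C\ge-4D|C| .
\label{eq:two}
\end{align}
In terms of branching ratios,
\begin{equation}
\boxed{\;k\left[\Br(B_s\to\mu\tau)-\epsilon\right]\le\Br(B^+\to K^+\mu\tau)
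\le\frac{k}{1-r}\left[(1+r)\,\Br(B_s\to\mu\tau)+\epsilon\right].\;}
\label{eq:window}
\end{equation}
When $\epsilon$ is small compared with the leptonic rate, the ratio of the two
modes equals $k\,\omega_+/\omega_-$. It rises from 0.09 at
$\lambda_-=\lambda_+$ to 0.24 as $\lambda_-/\lambda_+\to0$, and so measures the
splitting of the spectrum. Both ends are reached, or approached, with $C=0$.

Combining Eqs.~(\ref{eq:lhcb}) and (\ref{eq:window}), and allowing 6\% for the
$B_s$ width difference, we obtain
\begin{equation}
\Br(B^+\to K^+\mu\tau)\lesssim8.6\times10^{-6}+0.16\,\epsilon .
\end{equation}
For $N_\ell\le1$, $m_0\ge500$ GeV and $\xi\le0.1$, Eqs.~(\ref{eq:lam}),
(\ref{eq:higgs}) and (\ref{eq:eps}) bound the last term by
$1.4\times10^{-6}$. The result, $1.0\times10^{-5}$, is three times stronger
than the direct limit of $3.1\times10^{-5}$ on the sum of charges
\cite{belle,BJPS}.

\subsection{Upper limits}
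\label{sec:upper}

Whether mixing bounds the rate from above depends on
$\sigma=2|h_{sb}h_{bs}|/N_q$, which lies between 0 and 1.
In the original couplings, Eq.~(\ref{eq:C}) reads
\begin{equation}
4C=2h_{sb}h_{bs}^*(\lambda_++\lambda_-)-rD\,(h_{sb}^2+h_{bs}^{*2}).
\label{eq:C2}
\end{equation}
Hence $4|C|\ge N_q[\sigma(\lambda_++\lambda_-)-rD]\ge N_q\lambda_+(\sigma-r)$.
Together with $W_s\le N_q\lambda_+^2$, this gives
\begin{equation}
\Br(B_s\to\mu\tau)\le\frac{4K|C|\,N_\ell\lambda_+}{\sigma-r}\qquad(\sigma>r).
\label{eq:ceilgen}
\end{equation}
The threshold is sharp. For $\sigma<r$, take the couplings real and
non-negative, and choose $D/(\lambda_++\lambda_-)=\sigma/r$. Then $C=0$ for
every $N_q$, and mixing gives no bound. The cancellation of Ref.~\cite{CHM} is
the case $\sigma=0$. Mixing thus bounds the rate for every spectrum when
$0.24<|h_{bs}/h_{sb}|<4.2$.

For $|h_{sb}|=|h_{bs}|$ the optimal bound can be found for arbitrary phases.
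In this case ${\rm Re}(xy^*)=0$, so $x^2$ and $-y^2$ have the same phase and
$4|C|=\beta_-|x|^2+\beta_+|y|^2$. The ratio $W_s/(4|C|)$ is then a weighted
mean of $\lambda_-^2/\beta_-$ and $\lambda_+^2/\beta_+$. The second is the
larger, because
$\lambda_+^2\beta_--\lambda_-^2\beta_+
=(1-r)(\lambda_+^3-\lambda_-^3)+(1+r)\lambda_+\lambda_-D\ge0$. Therefore
\begin{equation}
4K|C|N_\ell\frac{\lambda_-^2}{\beta_-}\le\Br(B_s\to\mu\tau)\le
4K|C|N_\ell\frac{\lambda_+^2}{\beta_+},
\label{eq:range}
\end{equation}
with equality at $y=0$ and at $x=0$, respectively.
If also $|h_{\mu\tau}|=|h_{\tau\mu}|$, Eq.~(\ref{eq:tau}) bounds $N_\ell$.
Using $\beta_+\ge(1+r)\lambda_+$, $r\ge0.40$, Eq.~(\ref{eq:lam}) and the CMS
limit on $h\to\mu\tau$, we obtain
\begin{equation}
\Br(B_s\to\mu\tau)\le\frac{\xi}{0.1}
\left[1.4\times10^{-5}\,\frac{m_\pm^2}{m_0^2}+3\times10^{-10}\right].
\label{eq:ceilsym}
\end{equation}

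Finally we return to the CP-conserving model with real symmetric couplings
studied in Ref.~\cite{LL}. One of $x,y$ now vanishes, and for either ordering
of $\lambda_S$ and $\lambda_A$ we have
\begin{equation}
\Br(B_s\to\mu\tau)=\frac{4Kh_{bs}^2h_{\mu\tau}^2}{m_A^4},\qquad
2|C|=h_{bs}^2\left[(1-r)\lambda_S+(1+r)\lambda_A\right].
\label{eq:real}
\end{equation}
These expressions differ from those of Ref.~\cite{LL} in two ways.
First, $h$ and $H$ couple only to $\bar sb$ and do not contribute to the decay,
as is known for $B_s\to\mu^+\mu^-$ \cite{golowich}.
Second, $H$ and $A$ add in the mixing amplitude and cannot cancel.
Eliminating $h_{bs}$ and using $m_A^2\lambda_S\ge z$,
\begin{equation}
\Br(B_s\to\mu\tau)\le\frac{8K|C|}{1+r+(1-r)z}\,\frac{h_{\mu\tau}^2}{m_A^2}.
\label{eq:real2}
\end{equation}
The denominator is at least 2 for $z>1$, and at least 1.4 for $z<1$.
Equations (\ref{eq:amu}) and (\ref{eq:tau}) then give
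\begin{equation}
\boxed{\;\Br(B_s\to\mu\tau)\le\frac{\xi}{0.1}\,
\min\left\{\frac{5\times10^{-7}}{|z-1|},\;
\frac{2.0\times10^{-5}}{1+r+(1-r)z}\,\frac{m_\pm^2}{m_A^2}\right\}.\;}
\label{eq:ceilreal}
\end{equation}
For $\xi=0.1$, a degenerate spectrum with $\theta=0$ reaches
$1.0\times10^{-5}$ if the bound from $\tau$ decays is saturated.
A 10\% splitting between $m_H$ and $m_A$ already lowers the limit to about
$2.5\times10^{-6}$.

In the region $|h_{\mu\tau}|\le0.06$, $m_A\ge m_h$ selected in
Ref.~\cite{LL}, Eq.~(\ref{eq:real2}) gives at most $7\times10^{-7}$ for
$\xi\le0.1$, well below the $10^{-5}$ reported there.
The lower limit of $3.5\times10^{-8}$ does not hold either.
The rate in Eq.~(\ref{eq:real}) vanishes for $h_{bs}\to0$, which no leptonic
observable forbids. It also vanishes for $m_A\to\infty$ at fixed $\xi$.
A lower limit needs a signal in the quark sector, as in Eq.~(\ref{eq:floor}).

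\subsection{Scale dependence and other corrections}
\label{sec:corr}

Each scalar should be assigned its own ratio $r_k=r(m_k)$. Because the sum
rule covers regions with large cancellations, we must check that this small
effect is not amplified. Suppose $|r_k-r|\le\delta$, and let $C$ now denote
the true coefficient. Since $\sum_k|n_k|^2/m_k^2=\lambda_++\lambda_-$, it
differs from Eq.~(\ref{eq:C2}) by at most
$\delta N_q(\lambda_++\lambda_-)/4$. The sum rule therefore holds with
\begin{equation}
|\tilde C|\le|C|+\tfrac14\,\delta N_q(\lambda_++\lambda_-).
\end{equation}
With $\bar r=r+\delta$, this gives
\begin{align}
W_s+2D|C|&\ge N_q\left[\frac{1-r-\delta}2\lambda_+^2+r\lambda_+\lambda_-
+\frac{1-r+\delta}2\lambda_-^2\right]\nonumber\\
&\ge\frac{1-\bar r}2N_q(\lambda_+^2+\lambda_-^2)
=\frac{1-\bar r}2\,(W_s+W_K).
\end{align}
Equation (\ref{eq:pre}) and the second inequality in Eq.~(\ref{eq:two}) follow
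with $r\to\bar r$. We may take $\bar r$ to be the value for the lightest
scalar, which is the 0.45 used above if $h$ is the lightest.
Equation (\ref{eq:ceilgen}) holds with the same replacement.

The first inequality in Eq.~(\ref{eq:two}) becomes
\begin{equation}
W_K-W_s+4D|C|\ge N_q\left[rD^2-\delta D(\lambda_++\lambda_-)\right]
\ge-\frac{\delta^2}{2r}\,(W_s+W_K).
\end{equation}
For masses between $m_h$ and 1 TeV we can take $r=0.425$ and $\delta=0.025$,
so this is a per mille correction. In Eq.~(\ref{eq:range}) there is no
cancellation, and the relative change is about $\delta/(1-r)\simeq4\%$ at most.

The remaining corrections are multiplicative. The muon mass changes
$\Br(B_s\to\mu\tau)$ by at most about 1.5\%, and $\Br(B\to K\mu\tau)$ by about
4\%. Time integration multiplies the $B_s$ rate by a factor between
$1/(1+y_s)$ and $1/(1-y_s)$, with $y_s\simeq0.06$ \cite{debruyn}.
We estimate an uncertainty of about 10\% on each of $r$ and $k$.

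\section{Concluding Remarks}
\label{sec:concl}

We have solved the tree-level $B_s$--$\bar B_s$ mixing constraint on
$b\to s\mu\tau$ transitions in the general 2HDM. The sum rule
(\ref{eq:sumrule}) gives the full allowed range of $\Br(B_s\to\mu\tau)$ for any
spectrum. It implies a lower limit in terms of $h\to\mu\tau$ and $h\to bs$ that
does not involve the unknown masses, and it ties $B\to K\mu\tau$ to the
leptonic mode. For couplings of equal modulus the rate is bounded above by
mixing and $\tau$ decays. In the model of Ref.~\cite{LL} it can approach
$10^{-5}$ only if $H$ and $A$ are nearly degenerate.

The derivation uses only the positivity of $G$, so it also applies when
singlet scalars mix with the doublets. It does require that a single doublet
carries the flavour violation. To see this, take Eq.~(\ref{eq:real}) with
$m_A\to\infty$, and add an unmixed third doublet of mass $M'$ with no lepton
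couplings and with $h'_{sb}=h_{bs}'^{*}=ih'$. It contributes $-h'^2/M'^2$ to
$C$ and can cancel the mixing amplitude. Then $B_s\to\mu\tau$ vanishes while
$h\to bs$, $h\to\mu\tau$ and $B\to K\mu\tau$ do not. A measured violation of
Eq.~(\ref{eq:floor}) or (\ref{eq:window}) would therefore point to flavour
violation beyond a second doublet.

Our results hold at tree level in the scalar exchange, with leading-order QCD
running. The lower limit (\ref{eq:floor}) is informative only if both Higgs
decays occur, and it lies far below the present sensitivity. For strongly
chiral quark couplings, $\sigma<r$, mixing alone cannot improve on the LHCb
limit. We have not imposed $B_s\to\mu^+\mu^-$, electroweak precision data or
direct searches, so our statements that a limit is attained refer to the
constraints used here. These further data can shrink the allowed region, and
the inequalities remain valid within it.

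\end{document}
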